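# Spin-unpolarized liquid of the double fractional quantum Hall system in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract :** The double fractional quantum Hall system of spin-1/2 electrons is treated analytically for any number of electrons. For the parent Hamiltonians of a class of multicomponent Halperin states, we prove that overfilling any one component costs an energy density of at least a fixed power of the excess. For a strongly screened Coulomb bilayer at $\nu=4/7$, this makes the ground state nearly unpolarized, locally as well as globally, over a finite window of layer separations. The result withstands a small Zeeman energy and interlayer tunneling, and extends to a polarization law $4/\nu-7$ for $1/2\le\nu\le4/7$. The error bounds are independent of the system size.

&nbsp;

Fractional quantum Hall (FQH) states with interlayer correlations have now been observed in GaAs double wells [1] and in graphene double layers [2]. Theories of such states commonly take the real spin to be frozen [3]. Nakajima and Aoki [4] restored it. Diagonalizing eight electrons, they found that the ground state at total filling $\nu=4/7$ is a spin singlet close to the four-component Halperin [5] function $\Psi_{321}$ for a range of layer separations $d$. They estimated its resistance to the Zeeman energy by comparing it with the lowest fully polarized state. Later work on Halperin functions has dealt with their parent Hamiltonians, plasma stability and zero modes [6,7].

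However, none of these studies bounds the energy of the competing states in a large system. Counting zero modes fixes the spin only if the Zeeman energy is sent to zero before the electron number $N$ is sent to infinity. This is how a linear polarization law was obtained for a single hard-core layer between $\nu=1/3$ and $2/5$ [8]. Uniform gaps have recently been proved for the spinless $V_1$ model [9], but those theorems do not cover spin or layers. The density bounds of Refs. [10,11] concern exact zero modes of one component.

Here we prove the missing lower bound and use it to control the spin with $N\to\infty$ taken first. The proof borrows two ideas: moving one particle and exploiting subharmonicity [10,11], and recovering a holomorphic function from its values on a sufficiently dense set [12]. The new difficulty is that the place where one component is most overfilled need not contain an electron of that component. We do not obtain a size-independent gap.

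We work on a sphere with $Q\ge1$ flux quanta. Points are unit spinors, and $[z,y]=z^0y^1-z^1y^0$. The distance $r(z,y)=\sqrt Q\,|[z,y]|$ is the chord in units of $\sqrt2\,\ell$, with $\ell$ the magnetic length. The area measure $\mu$ has total mass $Q$, so a cap of radius $\rho$ has area $\rho^2$. A lowest-Landau-level orbital is a homogeneous polynomial $f$ of degree $Q$, and it obeys $|f(z)|^2\le2\|f\|^2$.

Let there be $n_f$ flavors with populations ${\bf N}=(N_a)$. Let $K$ be a symmetric matrix of nonnegative integers, with the same odd number $l$ along the diagonal, such that

$$K_{ab}<l\quad(a\ne b),\qquad K_{bc}\ge\min(K_{ab},K_{ac}).\tag{1}$$

An electron label used as an index of $K$ stands for the flavor of that electron. The Hamiltonian is

$$H=\sum_{i<j}\ \sum_{k<K_{ij}}P^{(k)}_{ij},\tag{2}$$

where $P^{(k)}$ projects on relative angular momentum $k$. In the double layer the flavors are $1{\uparrow},1{\downarrow},2{\uparrow},2{\downarrow}$. The function $\Psi_{lmn}$ has the entry $m$ between opposite spins of one layer and $n$ between layers, and (1) holds whenever $l>m\ge n$.

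The zero modes of $H$ are the multiples of $J=\prod_{i<j}[z_i,z_j]^{K_{ij}}$ [13]. The degree of $J$ in a coordinate of flavor $a$ exceeds $Q$ by

$$q_a=(K{\bf N})_a-l-Q,\qquad\text{and we put}\quad q=\max(0,\max_a q_a).$$

Condition (1) is used as follows. Take a nonzero vector $\nu\ge0$ with $\nu_a=0$, and let $b$ maximize $K_{ab}$ over the support of $\nu$. Then $K_{bc}\ge K_{ac}$ for all $c$ in the support, so $(K\nu)_b\ge(K\nu)_a+\nu_b$. Hence $\max_aq_a$ is attained at a flavor that is present, and zero modes exist exactly when $q=0$. There is also a $\gamma>0$ such that

$$\nu\ge0,\quad\nu_a=0,\quad(K\nu)_b\le1\ \text{whenever}\ \nu_b>0\quad\Longrightarrow\quad(K\nu)_a\le1-\gamma .\tag{3}$$

Indeed, the vectors on the left form a compact set on which $(K\nu)_a<1$.

To define local filling factors we need the Green function of a cap $B$ of radius $\rho\le\sqrt{Q/2}$. In a stereographic coordinate that makes $B$ the unit disc, with $z,y$ at $\zeta,\omega$, put

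$$G_B(z,y)=\log\Big|\frac{1-\bar\omega\zeta}{\zeta-\omega}\Big|^2,\qquad b_B(z)=\int_BG_B(z,y)\,d\mu(y).$$

If $D$ is the cap of radius $X$ about a point $o$, the local filling of flavor $a$ is

$$\nu_a^X=\frac1{b_D(o)}\sum_{z_k\in D,\ k\text{ of flavor }a}G_D(o,z_k).$$

Probabilities will refer to a uniformly random $o$ and to electrons distributed according to the state.

Our main result is the following. *There are $c>0$, $p\ge1$ and $X_0$, depending only on $K$, such that for every $Q$ and all populations*

$$H\ \ge\ c\,Q\,(q/Q)^p .\tag{4}$$

*Moreover, for every state, every flavor $a$ and $X_0\le X\le Q^{1/4}$,*

$${\rm Prob}\Big\{(K\nu^X)_a\ge1+\frac1{2X}\Big\}\ \le\ X^{-3}+X^p\,\frac{\langle H\rangle}{Q}.\tag{5}$$

It suffices to prove these for a normalized wavefunction $\psi(Z)$ with fixed populations. Below, $c$ and $C$ are positive constants depending only on $K$, the number $X$ is large, and $L=\log X$. We fix a flavor $a$ and treat two settings together:

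- (I) $Q\ge X^4$, and $D,\Lambda$ are the caps about $o$ of radii $X,2X$.
- (II) $X=Q$, $q_a\ge1$, and $D=\Lambda$ is the whole sphere, for which we put $G_D=\log(Q/r^2)$ and $b_D=0$.

In both settings $|\Lambda|\le4X^2$. The proof has six steps.

(i) We first discard the configurations that Pauli's principle makes rare. A field operator at one point has squared norm at most 2. Every $s$-point density, summed over flavors, is therefore at most $\alpha^s$, where $\alpha=2n_f$. Expanding the product gives, for $\chi\ge0$,

$$\Big\langle\prod_k(1+\chi(z_k))\Big\rangle\le\exp\Big(\alpha\int\chi\,d\mu\Big).$$

Let $\varphi_\rho(r)=\max(0,\log(\rho^2/r^2))$. Call a configuration *good* if $\Lambda$ holds at most $X^3$ electrons, these are at least $X^{-4}$ from each other and from $o$, and

$$\sum_{k\ne j}\varphi_\rho(r_{jk})\le C_1\rho^2\qquad\text{for all }z_j\in\Lambda,\ \rho^2\ge L,\tag{6}$$

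with $C_1=4\alpha+24$. Using (6) at $2\rho$, at most $3C_1\rho^2$ other electrons lie within $\rho$ of $z_j$.

A configuration fails to be good with probability $O(X^{-4})$. For the first condition take $\chi=1_\Lambda$, and for the second use the one- and two-point densities. For (6) take $\chi=\max(\rho/r(z_j,\cdot)-1,0)$, whose integral is at most $\rho^2$. The same expansion gives

$$\Big\langle\sum_{z_j\in\Lambda}\exp\Big(\tfrac12\sum_{k\ne j}\varphi_\rho(r_{jk})\Big)\Big\rangle\le\alpha|\Lambda|e^{\alpha\rho^2}.$$

Now apply Markov's inequality at $\rho^2=L,2L,4L,\dots$ and use monotonicity in $\rho$.

(ii) Next we identify configurations whose probability is controlled by the energy. Let $f_i$ be $\psi$ regarded as a function of $z_i$ alone. Let $f_{ij}$ be its projection on the $K_{ij}$ innermost orbitals about $z_j$, so that $f_i-f_{ij}$ vanishes to order $K_{ij}$ at $z_j$. Put

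$$h_{ij}=\|f_{ij}\|^2,\qquad M_i=\int_\Lambda|f_i|^2d\mu .$$

Neither depends on $z_i$. The integral of $h_{ij}$ over the remaining coordinates is a nonnegative quadratic form in $\psi$. It is bounded by $\|\psi\|^2$ and vanishes on multiples of $[z_i,z_j]^{K_{ij}}$. Hence $\sum_{i\ne j}\int h_{ij}\le2\langle H\rangle$.

Call a configuration *reducible* if some electron $i$ in $\Lambda$ satisfies

$$|\psi(Z)|^2\le X^{-9}M_i+X^{C_2}\sum_{j\ne i,\ z_j\in\Lambda}h_{ij}.\tag{7}$$

The constant $C_2$ will be chosen large, depending only on $K$. Sum the right side over $i$, integrate with $z_i\in\Lambda$, and average over $o$. This gives

$${\rm Prob}\{\text{reducible}\}\le|\Lambda|^2\big(\alpha X^{-9}+2X^{C_2}\langle H\rangle/Q\big).\tag{8}$$

(iii) The tool for proving reducibility is a residue formula in one coordinate. For a cap $B$ of radius $\rho$, write $t^2=\rho^2/(Q-\rho^2)$. Direct calculation gives

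$$b_B=Q\log\frac{1+t^2}{1+t^2|\zeta|^2},\qquad\frac\rho2|\zeta-\omega|\le r\le2\rho|\zeta-\omega|,\qquad0\le G_B\le\log\frac{16\rho^2}{r^2}.\tag{9}$$

With one argument at the center, $\varphi_\rho\le G_B\le\varphi_\rho+2\rho^2/Q$, and there $\rho^2\le b_B\le\rho^2+\rho^4/Q$.

Let $B$ be either $D$ or a cap of radius at least 1 and of order $\sqrt L$, centered in $D$. The potential seen by flavor $a$ is

$$u^B(z)=b_B(z)-\sum_{z_k\in B}K_{ak}G_B(z,z_k).$$

Let $v_j^B$ be its value at $z_j$ with the $j$-th term omitted. By the *small circle* of $j$ we mean the circle of radius $X^{-8}$ about $z_j$. If it protrudes from $B$, the formulas above are used outside $B$ as well.

We claim that there is a $C_0$ with two properties in every good configuration. First,

$$u^B\ge v_j^B-C_0L\quad\text{on the small circle of }j.\tag{10}$$

Second, for any electron $i$ of flavor $a$ in $B$,

$$|\psi(Z)|^2\le X^{C_0}\Big[e^{v_i^B}M_i+\sum_{j\ne i,\ z_j\in B}e^{v_i^B-v_j^B}h_{ij}\Big],\tag{11}$$

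where the first term is absent if $B$ is the sphere.

For (10), move from $z_j$ to its small circle. Then $b_B$ changes by $O(X^{-7})$, and each of the at most $X^3$ functions $G_B(\cdot,z_k)$ with $k\neq j$ rises by at most $O(X^{-4})$. For a cap this uses $|1-\bar\zeta_k\zeta_j|\ge|\zeta_j-\zeta_k|$. The remaining term $G_B(\cdot,z_j)$ is $O(L)$. Since $G_B(z_j,z_i)\ge0$, the same bound holds for the potential $u'$ obtained by deleting the term of an electron $i\ne j$. Note that $u'(z_i)=v_i^B$.

For (11) on a cap, represent $f_i$ by a polynomial $F(\zeta)$ and put

$$\Pi=\prod_{j\ne i}\Big(\frac{\zeta-\zeta_j}{1-\bar\zeta_j\zeta}\Big)^{K_{aj}},\qquad\sigma=\frac{(1-|\zeta_i|^2)\,d\zeta}{(\zeta-\zeta_i)(1-\bar\zeta_i\zeta)},$$

where the product runs over the electrons in $B$. By (9), $F$ can be normalized so that $|F/\Pi|=|f_i|e^{-u'/2}$. On $\partial B$ we have $u'=0$, and $\sigma/2\pi{\rm i}$ is a probability measure. The residue theorem gives

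$$|\psi(Z)|\,e^{-v_i^B/2}\le\max_{\partial B}|f_i|+\sum_{j\ne i}\big|{\rm Res}_{\zeta_j}(F\sigma/\Pi)\big|.$$

The mean value inequality on unit caps gives $\max_{\partial B}|f_i|^2\le CM_i$. The $j$-th residue is unchanged when $f_i$ is replaced by $f_{ij}$, and $|f_{ij}|^2\le2h_{ij}$ everywhere. We evaluate it on the small circle, which encloses no other pole and on which $\oint|\sigma|=O(X^{-4})$. By the bound on $u'$, the residue is at most $X^Ce^{-v_j^B/2}h_{ij}^{1/2}$. Squaring the sum gives (11).

On the whole sphere, center $\zeta$ at $z_i$ and take $\sigma=d\zeta/\zeta$ and $\Pi=\prod_{j\ne i}(\zeta-\zeta_j)^{K_{aj}}$. Now $\deg\Pi=Q+q_a>Q$, so $F\sigma/\Pi$ is regular at infinity and there is no boundary term. With a suitable normalization,

$$|F/\Pi|=|f_i|e^{-u'/2}(1+|\zeta|^2)^{-q_a/2}.$$

Also $|\sigma|(1+|\zeta|^2)^{-1/2}$ equals the element of arc length divided by $r(z,z_i)$. The residues therefore obey the same bound, and (11) follows.

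(iv) We now show that local overcrowding forces reducibility. Fix $\varepsilon\in(0,1/2)$ so small that

$$(1-\gamma)(1+\varepsilon)^3<1-2\varepsilon-lC_1\varepsilon^2\big(1+6\log(1/\varepsilon)\big).\tag{12}$$

Define the radii

$$\rho_s=\varepsilon^{-2s}\sqrt{(C_0+10)L/\varepsilon}\quad(0\le s\le n_f),\qquad R=\rho_{n_f}.$$

Thus $R^2=O(L)$. In a good configuration that is not reducible, every electron $i$ in $D$, of any flavor, satisfies

$$\sum_{k\ne i}K_{ik}\,\varphi_\rho(r_{ik})\le(1+\varepsilon)\rho^2\qquad\text{for each }\rho=(1+\varepsilon)\rho_s .\tag{13}$$

To see this, suppose (13) fails, and apply (11) for the flavor of $i$ to the cap $B$ of radius $\rho$ about $z_i$. Then $v_i^B\le1-\varepsilon\rho^2\le1-(C_0+10)L$. By (6) and (9), every $v_j^B\ge-CL$. Hence (7) holds if $C_2$ is large enough.

(v) Write $u=u^D$ and $v_j=v_j^D$. The central claim is this: *a good configuration is reducible in setting (II), and it is reducible in setting (I) if $u(o)\le-X/2$.* Suppose it is not, so that (13) holds.

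Let $v=\min_jv_j$ be attained by an electron at $x$, of any flavor, and put $v_*=v-C_0L$. Away from the electrons $u$ is superharmonic, and in (I) it vanishes on $\partial D$. By (10) and the minimum principle, outside the small circles we have $u\ge v_*$ in (II) and $u\ge\min(v_*,0)$ in (I). In (I), evaluating at $o$ gives $v_*\le-X/2$. So $u\ge v_*$ outside the small circles in both settings.

For a subdomain $\Omega\subset D$, let $U_\Omega$ be the harmonic function equal to $u$ on $\partial\Omega$. The Poisson–Jensen formula reads

$$v_j=U_\Omega(z_j)+\kappa\,b_\Omega(z_j)-\sum_{k\ne j,\ z_k\in\Omega}K_{ak}G_\Omega(z_j,z_k)+K_{aj}\Gamma_\Omega(z_j).\tag{14}$$

Here $\kappa=1$ in (I), while $\kappa=(K{\bf N})_a/Q\in[1,C]$ in (II). The function $\Gamma_\Omega$ is $G_D-G_\Omega$ at coincident points. It is nonnegative, by domain monotonicity in (I) and by (9) in (II). By (9) it is $O(L)$ in the inner half of a cap of radius at least 1. The small circles have total diameter at most $2X^{-5}$, so every unit interval of radii contains a circle about $x$ that misses them. We always choose such circles.

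First, in setting (I), $x$ is farther than $4R$ from $\partial D$. Otherwise let $\Omega$ be the part of $D$ inside a circle about $x$ with radius in $[8R,8R+1]$. The complement of $D$ contains a cap of radius $R$ centered within $6R$ of $x$. Hence the part of $\partial\Omega$ on $\partial D$, where $u=0$, has harmonic measure at least some $c>0$ as seen from $x$. Equations (14) and (6) then give $v\ge(1-c)v_*-CL$. Thus $v_*\ge-CL$, which contradicts $v_*\le-X/2$.

Second, an electron of flavor $a$ lies within $R$ of $x$. Suppose none does. The sets of flavors found within $\rho_s$ of $x$ are nonempty and increase with $s$, so two consecutive ones coincide. Let $\rho$ be the larger of the two radii, the smaller being $\varepsilon^2\rho$. For each flavor $b$ put

$$\nu_b=\rho^{-2}\sum_{k\text{ of flavor }b,\ r(x,z_k)>\varepsilon\rho}\varphi_\rho(r(x,z_k)).$$

If $\nu_b>0$, some electron $i$ of flavor $b$ lies within $\varepsilon^2\rho$ of $x$. Every electron $k$ in these sums has $r_{ik}\le(1+\varepsilon)r(x,z_k)$, so (13) gives $(K\nu)_b\le(1+\varepsilon)^3$. Since $\nu_a=0$, property (3) yields

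$$(K\nu)_a\le(1-\gamma)(1+\varepsilon)^3.$$

On the other hand, apply (14) at $x$ to a cap about $x$ with radius in $[\rho-1,\rho]$. Since $U_\Omega\ge v_*$,

$$\sum_{z_k\ne x}K_{ak}\,\varphi_\rho(r(x,z_k))\ge(\rho-1)^2-C_0L-1\ge(1-2\varepsilon)\rho^2 .$$

By (6), the electrons within $\varepsilon\rho$ of $x$ contribute at most $lC_1\varepsilon^2\rho^2(1+6\log(1/\varepsilon))$ to this sum. So $(K\nu)_a$ is at least the right side of (12), a contradiction.

Third, let $i$ be an electron of flavor $a$ within $R$ of $x$, and let $\Omega$ be a cap about $x$ with radius in $[2R,2R+1]$. The function $U_\Omega-v_*$ is harmonic and nonnegative. By (14) and (6) it is $O(L)$ at $x$, and by Harnack's inequality it is $O(L)$ at $z_i$. Applying (14) at $z_i$ gives $v_i\le v+CL$.

Therefore $v_i-v_j\le CL$ for every $j$, and in setting (I) also $v_i\le-X/2+CL$. Inequality (11) with $B=D$ now gives (7) if $C_2$ is large enough. This proves the claim.

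(vi) In setting (I) we have $-u(o)=b_D(o)[(K\nu^X)_a-1]$ and $b_D(o)\ge X^2$. Steps (i), (ii) and (v) give

$${\rm Prob}\{u(o)\le-X/2\}\le X^{-3}+X^C\langle H\rangle/Q,\tag{15}$$

which implies (5). In setting (II) they give $\langle H\rangle/Q\ge Q^{-C}$.

To obtain (4), let $q=q_a\ge1$ and put $X=\max(X_0,Q/q)$. There are three cases.

If $Q\ge X^4$, averaging over $o$ gives $\langle\nu_b^X\rangle=N_b/Q$, so $\langle-u(o)\rangle\ge X^2q/Q\ge X$. The density bounds of step (i) show that the positive part of $-u(o)$ has second moment at most $CX^4$. By the Cauchy–Schwarz inequality, the left side of (15) is then at least $cX^{-2}$. Hence $\langle H\rangle/Q\ge X^{-C}$.

If $X_0\le Q<X^4$, setting (II) gives $\langle H\rangle/Q\ge Q^{-C}\ge X^{-4C}$.

If $Q<X_0$, there are only finitely many sectors, and those with $q\ge1$ have no zero mode.

Since $q\le CQ$, we have $1/X\ge cq/Q$. This completes the proof of (4).

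We now specialize to the double layer with $(l,m,n)=(3,2,1)$. Then $H$ consists of $P^{(0)}+P^{(1)}$ within a layer and $P^{(0)}$ between layers, so it commutes with the total spin $S$. Take $N$ even and define the filling, with its finite-size shift, by $\nu=N/(Q+3)$. The definition of $q_a$ gives

$$q_{1\uparrow}+q_{2\uparrow}=S_z-\frac N2\Big(\frac4\nu-7\Big).\tag{16}$$

At $\nu=4/7$ we also have $q_{1\uparrow}+q_{1\downarrow}=\frac32(N_1-N_2)$, where $N_{1,2}$ are the layer populations, and $\sum_aq_a=0$. A zero mode must then have all $q_a=0$. It is therefore the unique state $\Psi_{321}=J$, which must be a singlet. Applying (4) to the member of each spin multiplet with $S_z=S$, we obtain

$$H\ge cN\,(S/N)^p,\qquad H\ge cN\,\big(|N_1-N_2|/N\big)^p\qquad(\nu=4/7).\tag{17}$$

Thus the energy per electron of the lowest fully polarized state, the quantity examined in Ref. [4], stays positive as $N\to\infty$ for this interaction. So does that of every state with a fixed partial polarization. At finite $N$ every state with $S\ge1$ has energy at least $cN^{1-p}$.

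To include a general repulsion, the Zeeman energy $E_Z\ge0$ and the tunneling gap $\Delta_{\rm SAS}\ge0$, consider in the lowest Landau level

$${\cal H}=\sum_{i<j}V_{ij}(r_{ij})-E_ZS_z-\frac{\Delta_{\rm SAS}}2\sum_i\tau_i^x .$$

Here $\tau^x$ exchanges the layers, and $V_{ij}$ is $V^A\ge0$ within a layer and $V^E\ge0$ between layers. Let $V_*$ be the smallest of the pseudopotentials $V_0^A,V_1^A,V_0^E$, and put

$$W=\int_0^\infty\big[V^A\min(r^4,1)+V^E\min(r^2,1)\big]\,2r\,dr,\qquad\eta=\frac{W+E_Z+\Delta_{\rm SAS}+k_BT}{V_*}.$$

*For any even $N$ with $1/2\le\nu\le4/7$, in any ground state or in the canonical state at temperature $T$, the polarization $P=2\langle S_z\rangle/N$ obeys*

$$-C\,\frac{W+\Delta_{\rm SAS}+k_BT}{E_Z}\ \le\ P-\Big(\frac4\nu-7\Big)\ \le\ C\eta^{1/p}.\tag{18}$$

*At $\nu=4/7$, for every flavor and every $X_0\le X\le\min(Q^{1/4},c\,\eta^{-1/(p+3)})$,*

$$\frac{\langle S\rangle+\langle|N_1-N_2|\rangle}N\le C\eta^{1/p},\qquad\Big\langle\Big|\nu_a^X-\frac17\Big|\Big\rangle\le\frac CX.\tag{19}$$

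The constants are absolute.

For the proof we use a trial state with $Q+3-3N/2$ up spins and $2N-Q-3$ down spins in each layer. These populations have $q=0$ and polarization $P_*=4/\nu-7$, so we may take the trial state to be a zero mode. Its tunneling energy vanishes. Its pair amplitude is bounded, by step (i), and vanishes to order $K_{ab}$ at coincidence. The Schwarz lemma then bounds the pair density by $C\min(r^{2K_{ab}},1)$, so the interaction energy is at most $CNW$.

All pseudopotentials are nonnegative, so the interaction is at least $V_*H$ as an operator. The entropy is at most $CN$. The variational principle therefore gives

$$V_*\langle H\rangle+\tfrac12NE_Z(P_*-P)\le CN(W+\Delta_{\rm SAS}+k_BT).$$

This proves the lower bound in (18), and also $\langle H\rangle\le CN\eta$. The upper bound in (18) and the first bound in (19) follow from (4), (16), (17) and Jensen's inequality.

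For the local bound put $Y_a=(K\nu^X)_a-1$. Its second moment is bounded, and by (5) it exceeds $1/2X$ with probability at most $2X^{-3}$. Its positive part thus has mean $O(1/X)$. Since $\sum_a\langle Y_a\rangle=7N/Q-4>0$, the negative parts also have mean $O(1/X)$. The matrix $K$ is invertible and has row sums 7, which gives the second bound in (19).

That bound excludes spin domains and phase separation on the scale $X$. In the regime $W,\Delta_{\rm SAS},k_BT\ll E_Z\ll V_*$, Eq. (18) shows that the polarization goes from 1 at the filling of $\Psi_{331}$ to 0 at that of $\Psi_{321}$, linearly in $1/\nu$.

These conditions can be met by a screened Coulomb interaction, through the hierarchy of pseudopotentials at short range [13]. In units $\ell=e^2/\epsilon=1$, take $V=e^{-s/\lambda}/s$, where $s^2=2r^2$ within a layer and $s^2=2r^2+d^2$ between layers. Let $\theta=d/\lambda$ lie in the window

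$$\theta_0\ \le\ d/\lambda\ \le\ 4\log(\ell/\lambda)-\theta_0,\qquad\theta_0\ge1.\tag{20}$$

There $\lambda^2(1+\theta)\le(1+\theta)e^{-\theta/2}$ is bounded. As $Q\to\infty$ the pseudopotentials tend to their planar values

$$V_k=\frac1{2^kk!}\int_0^\infty V\,r^{2k+1}e^{-r^2/2}\,dr.$$

Changing the integration variable to $s$ gives

$$V_*\ge c\min(\lambda^3,\lambda e^{-\theta}),\qquad W\le C\big[\lambda^5+\lambda^3(1+\theta)e^{-\theta}\big].$$

Hence, throughout the window and for large $Q$,

$$W/V_*\le C\big[\lambda^2(1+\theta)+(1+\theta)e^{-\theta}+\lambda^4e^{\theta}\big]\le C\theta_0e^{-\theta_0/2}.$$

Given any tolerance, choose $\theta_0$ large, and then $\lambda$ small enough for (20) to be nonempty. The $\nu=4/7$ system is then unpolarized and balanced to that tolerance in the thermodynamic limit, provided $E_Z$, $\Delta_{\rm SAS}$ and $k_BT$ are below a fixed fraction of $V_*$. The two ends of the window have simple meanings. At the lower end the interlayer $V_1$ competes with the intralayer $V_1$. At the upper end the interlayer $V_0$ falls to the size of the intralayer $V_2$.

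Several problems remain open. The exponent $p$ given by the proof is large. A value $p=1$ would give a size-independent spin gap and a polarization that is exactly zero in a finite Zeeman field, whereas we have shown only that it is small. We have not bounded the gap to singlet excitations with balanced layers, or the overlap of the perturbed ground state with $\Psi_{321}$. Finally, the unscreened Coulomb interaction at $d\simeq\ell$ has no small parameter $\eta$, and the evidence for that case is still numerical.

&nbsp;
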